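# A short proof of the N/V-limit for interacting Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothaus, Kondratiev and Röckner obtained the equilibrium dynamics of infinitely many Brownian particles with a Lennard-Jones type interaction as a limit of N-particle dynamics, at every density and temperature. We give a short proof of their theorem, including the canonical Ruelle bound on which it rests. The main new step is a pointwise inequality for deleting one particle of a weighted closest pair. It replaces Ruelle's superstability estimates by a two-term recursion.

## 1. The theorem and its history

### 1.1 Equilibrium

We absorb the inverse temperature $\beta>0$ into the potential. (For $\beta=0$, Theorem 1 is trivial.) Let $d\ge1$. Let $\phi$ be an even Borel function on $\mathbb R^d$, finite off the origin, with $\phi(0)=+\infty$. We use two hypotheses.

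* **(H1)** $\phi\ge-\kappa$ for some $\kappa\ge0$; $\ |x|^d\phi(x)\to\infty$ as $x\to0$; and $|\phi(x)|=O(|x|^{-\lambda})$ as $|x|\to\infty$, for some $\lambda>d$.
* **(H2)** $\phi\in C^1(\mathbb R^d\setminus\{0\})$ and $\nabla\phi\in L^1(e^{-\phi}dx)\cap L^2(e^{-\phi}dx)$.

Conditions (RP), (T), (BB) of [GKR] imply (H1), and their condition (D) implies (H2).

For finite sets of points put
$$U(X)=\sum_{\{x,y\}\subset X}\phi(x-y),\qquad W(x,Y)=\sum_{y\in Y}\phi(x-y).$$
We identify tuples of distinct points with sets. For a bounded Borel set $\Lambda$ of positive volume, let $Z_N=\int_{\Lambda^N}e^{-U}$, with $Z_0=1$. The canonical Gibbs measure $Z_N^{-1}e^{-U}dx_1\cdots dx_N$ has correlation functions
$$k_N(X)=\frac{N!}{(N-n)!\,Z_N}\int_{\Lambda^{N-n}}e^{-U(X\cup Y)}\,dY,\qquad X\subset\Lambda,\quad \#X=n\le N.$$
Thus $k_N(\emptyset)=1$. We set $k_N(X)=0$ if $n>N$.

**Theorem 1.** *Assume (H1) and let $0<\rho<\infty$. There are constants $\xi,\zeta,C_1,C_2,\dots$, depending only on $\phi$ and $\rho$, such that whenever $N\le\rho|\Lambda|$ and $\#X=n\ge1$,*
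$$k_N(X)\le\xi^n,\qquad k_N(X)\le\zeta^ne^{-\frac2nU(X)},\qquad k_N(X)\le C_ne^{-U(X)}.$$

### 1.2 Dynamics

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$, with the vague topology. Write $\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$, and let $B_R$ be the open ball of radius $R$ about $0$.

A *cylinder function* is $F(\gamma)=\tilde F(\langle f_1,\gamma\rangle,\dots,\langle f_m,\gamma\rangle)$ with $\tilde F\in C_b^\infty$ and $f_i\in C_c^\infty$. Its gradient $\nabla F(\gamma,x)$ is its derivative in the position of $x\in\gamma$. A *cylinder field* $V$ is a finite sum of terms $F(\gamma)v(x)$ with $v\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. For example, $\nabla F$ is a cylinder field. Define, extending linearly,
$$\operatorname{div}(Fv)(\gamma)=\sum_{x\in\gamma}v(x)\cdot\nabla F(\gamma,x)+F(\gamma)\Big(\langle\nabla\!\cdot v,\gamma\rangle-\sum_{x\ne y\in\gamma}v(x)\cdot\nabla\phi(x-y)\Big).$$
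The last sum is over ordered pairs, and is set to $0$ if it does not converge absolutely. The operator $LF=\operatorname{div}\nabla F$ is the formal generator of
$$dx_i=-\sum_{j\neq i}\nabla\phi(x_i-x_j)\,dt+\sqrt2\,dB_i .$$
We write $(\cdot,\cdot)_\nu$ and $\|\cdot\|_\nu$ for the inner product and norm of $L^2(\nu)$. For vector fields, $(V,V')_\nu=\int\sum_{x\in\gamma}V\cdot V'\,d\nu$.

**The finite systems.** Let $\Lambda_N$ be closures of bounded open sets, with $|\partial\Lambda_N|=0$. Suppose that every bounded set lies in $\Lambda_N$ for all large $N$, and that $\rho:=\sup_N N/|\Lambda_N|<\infty$. The last condition holds in particular if $N/|\Lambda_N|$ converges. Let $\mu_N$ be the $N$-particle Gibbs measure in $\Lambda_N$.

Consider the form $\int|\nabla u|^2d\mu_N$ on the continuous functions on $(\Lambda_N)^N$ that are weakly differentiable in the interior and have finite energy. Let $\mathcal E_N$ be its closure, restricted to symmetric functions, which we view as functions of configurations. The reflecting $N$-particle dynamics is the conservative symmetric diffusion associated with $\mathcal E_N$. It is constructed in [FG] under the hypotheses of [GKR]. As in [GKR], this process is the given starting point.

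Let $P_N$ be its law when started from $\mu_N$. This is a measure on $C([0,\infty),\Gamma)$, with coordinate process $(\gamma_t)$ and natural filtration $(\mathcal F_t)$. The path space has the topology of locally uniform convergence, which is the same for all metrics that induce the vague topology.

**Canonical Gibbs measures.** Let $\Delta$ be a bounded Borel set of positive volume, and let $\sum_{x\in\gamma}(1+|x|)^{-\lambda}<\infty$. The kernel $\Pi_\Delta(\gamma,\cdot)$ keeps $\gamma\setminus\Delta$ and resamples the $n=\#(\gamma\cap\Delta)$ other points, with density on $\Delta^n$ proportional to
$$\exp\Big(-U(Y)-\sum_{y\in Y}W(y,\gamma\setminus\Delta)\Big).\tag{1}$$
By (H1) this function is bounded and almost everywhere positive. For other $\gamma$, set $\Pi_\Delta(\gamma,\cdot)=0$. A probability measure $\mu$ is *canonical Gibbs* if $\mu\Pi_\Delta=\mu$ for all such $\Delta$.

**Theorem 2.** *Assume (H1) and (H2), and let $P_N$ be as above.*

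**(a)** *The sequence $(P_N)$ is tight on $C([0,\infty),\Gamma)$.*

**(b)** *Every limit point $\mu$ of $(\mu_N)$ is a canonical Gibbs measure. For all cylinder functions $F$ and cylinder fields $V$, we have $\operatorname{div}V\in L^2(\mu)$ and*
$$(\nabla F,V)_\mu=-(F,\operatorname{div}V)_\mu.\tag{2}$$

**(c)** *Every limit point $P$ of $(P_N)$ is stationary, with such a $\mu$ as its marginal. For each cylinder function $F$, the process $F(\gamma_t)-F(\gamma_0)-\int_0^tLF(\gamma_r)\,dr$ is a $P$-martingale.*

For the last part, let $\mathcal W$ be the space of $h\in L^2(\mu)$ for which some square-integrable field $\nabla h$ satisfies (2), with $h$ in place of $F$, for all $V$. This field is unique because cylinder fields are dense. The form $\mathcal E_\mu^{\max}(h,h)=\|\nabla h\|_\mu^2$ on $\mathcal W$ is closed, and by (b) its domain contains the cylinder functions. Let $(T_t)$ be its semigroup, and let $\mathcal E_\mu^{\min}$ be the closure of its restriction to cylinder functions.

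**(d)** *If $\mathcal E^{\min}_\mu=\mathcal E^{\max}_\mu$, then $P$ is the law of a Markov process with initial law $\mu$ and semigroup $(T_t)$. In particular, all limit points with marginal $\mu$ coincide.*

Theorems 1 and 2 contain the five main results listed in [GKR], namely Theorems 3.2, 5.1, 5.9, 5.10 and 5.23 of the arXiv version. The extra hypothesis in (d) is theirs. We do not revisit the low-density application in their Section 6.

### 1.3 Previous proofs, and what is new

The proof of the correlation bounds in [GKR] adapts Ruelle's multiscale argument [Ru]. It imports Ruelle's superstability estimates and a partition function estimate of Dobrushin and Minlos [DM]. Conrad and Grothaus [CG] follow the same route for periodic boxes, and they weaken the smoothness needed for the dynamics.

In the grand canonical ensemble there are other proofs of a priori bounds. Rebenko [Re] expands in the density of configurations, and Kondratiev, Pasurek and Röckner [KPR] use Lyapunov functionals. The quantitative bounds of [JLM] follow Ruelle's proof. The general finite-particle approximation theorems of Kawamoto and Osada [KO] take uniform correlation bounds as a hypothesis.

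The main new ingredient here is Lemma 4, together with the recursion (5) that follows from it. The remaining steps are also shortened:

| Step | In [GKR] | Here |
|---|---|---|
| Ruelle bound | Superstability, lower regularity and nested boxes [Ru] | Delete one particle |
| Tightness | A complete metric built from singular pair sums [KK] | Linear statistics and a Lipschitz collision test |
| Gibbs property | The characterization theorem of [AKR] | Take limits in $\mu_N\Pi_\Delta=\mu_N$ |
| Markov property | Third moments and Mosco convergence in varying spaces [KS] | One Cauchy–Schwarz inequality for resolvents |

As by-products, Theorem 1 needs no minimal volume, and the $L^3$ condition on $\nabla\phi$ in [GKR] is not used. Beyond textbook analysis and probability, the only result we use about the given processes is the Lyons–Zheng decomposition, stated in Section 3.

Several ideas are borrowed.

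* Examining a closest or most crowded particle is classical in the study of ground states and stability. See [Yu], and the account of Basuev's criterion in [LPY]. We add a weight that localizes this argument and makes it work at positive temperature.
* Lemma 3 is a version of the estimate of [DM]. We prove it in full.
* The Kirkwood–Salsburg expansion and the use of the Lyons–Zheng decomposition follow [GKR].
* Approximation by continuous functions, uniformly under a Ruelle bound, appears in [CG, §3.4].
* Inequality (12) is an error bound of Prager–Synge type from numerical analysis [PS, RS].

## 2. Proof of Theorem 1

**Lemma 3 (inserting a particle).** *There is $z=z(\phi,\rho)$ such that $NZ_{N-1}/Z_N\le z$ whenever $1\le N\le\rho|\Lambda|$.*

*Proof.* The potential is finite almost everywhere and tends to $0$ at infinity. So for large $t$ the set $S=\{\phi>t\}$ has $|S|\le1/(2\rho)$. By (H1), $I=\int_{S^c}\phi^+$ is finite.

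Given $Y\in\Lambda^{N-1}$, the set $A=\Lambda\setminus\bigcup_{y\in Y}(y+S)$ has $|A|\ge|\Lambda|/2$. The average of $\sum_{y\in Y}\phi^+(x-y)$ over $x\in A$ is at most $NI/|A|\le2\rho I$. Jensen's inequality gives
$$\int_\Lambda e^{-W(x,Y)}dx\ge\tfrac12|\Lambda|e^{-2\rho I}.$$
Multiply by $e^{-U(Y)}$ and integrate over $Y$. The claim follows with $z=2\rho e^{2\rho I}$. ∎

The next lemma says that either a marked particle has energy bounded below, or some unmarked particle has a large energy, which grows with its distance from the marked one.

**Lemma 4 (deleting a particle).** *For every $\delta>0$ there are a constant $M\ge1$ and a function $g\ge0$ with $\int_{\mathbb R^d} g\le\delta$ such that the following holds. Let $X,Y$ be disjoint finite sets and $\gamma=X\cup Y$. Let $x_1$ belong to a closest pair of $X$, or let $X=\{x_1\}$. Then*
$$e^{-U(\gamma)}\le Me^{-U(\gamma\setminus x_1)}+\sum_{y\in Y}g(y-x_1)\,e^{-U(\gamma\setminus y)}.\tag{3}$$

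*Proof.* Translate so that $x_1=0$. Fix $\theta\in(0,1]$ with $\lambda-\theta d>d$, and put $w(x)=(1+|x|)^\theta$. Note that $w(q)\le w(p)\,w(q-p)$.

*A packing bound.* Suppose that $0<r\le1$ and that $|p-q|\,w(p)\ge r$ for all distinct $p,q\in\gamma$. Then the open balls $D_q$ with centre $q\in\gamma$ and radius $r/(2w(q))\le\frac12$ are disjoint. By (H1), $\phi^-(x)\le C(1+|x|)^{-\lambda}$. Hence, for $u\in D_q$,
$$\frac{\phi^-(q-p)}{|D_q|}\le C'\Big(\frac{w(q)}r\Big)^d(1+|q-p|)^{-\lambda}\le C''\Big(\frac{w(p)}r\Big)^d(1+|u-p|)^{\theta d-\lambda}.$$
Integrate over $u\in D_q$ and sum over $q$. Since $\lambda-\theta d>d$, we obtain
$$\sum_{q\in\gamma\setminus p}\phi^-(q-p)\le K\Big(\frac{w(p)}r\Big)^d\qquad\text{for all }p\in\gamma,\tag{4}$$
where $K$ depends only on $\phi$, $d$ and $\theta$.

*The constants.* Choose $a\in(0,1]$ so small that both of the following hold:

* $\phi(x)\ge2^d(K+1)|x|^{-d}$ for $0<|x|\le a$;
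* the function $g(x)=\exp\big(-(w(x)/a)^d\big)$ has integral at most $\delta$.

This is possible by (H1) and dominated convergence. Put $M=\exp(K/a^d)$.

*The weighted closest pair.* Let $s$ be the minimum of $|p-q|\,w(p)$ over ordered pairs of distinct points of $\gamma$, with $s=\infty$ if $\gamma=\{0\}$.

If $s\ge a$, then (4) with $r=a$ gives $W(0,\gamma\setminus0)\ge-K/a^d$. The first term of (3) then suffices.

Suppose $s<a$, and let $(p,q)$ attain the minimum. If both points lie in $X$, then a closest pair $(0,x_2)$ of $X$ also attains it, because $w\ge1=w(0)$. So we may assume that one of $p,q$, call it $y$, lies in $Y\cup\{0\}$.

Since $|p-q|=s/w(p)\le a\le1$, we have $w(y)\le2w(p)$, and hence $|p-q|\le2s/w(y)$. The choice of $a$ gives $\phi(p-q)\ge(K+1)(w(y)/s)^d$. By (4) with $r=s$,
$$W(y,\gamma\setminus y)\ge(K+1)\Big(\frac{w(y)}s\Big)^d-K\Big(\frac{w(y)}s\Big)^d\ge\Big(\frac{w(y)}a\Big)^d.$$
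Thus $e^{-U(\gamma)}\le g(y)e^{-U(\gamma\setminus y)}$. This proves (3) if $y\in Y$. It also proves it if $y=0$, since $g(0)\le M$. ∎

**The first bound.** Take $\delta=1/(2z)$, and let $1\le n=\#X\le N$. The choice of $x_1$ depends only on $X$, so we may integrate (3) over $Y\in\Lambda^{N-n}$. In each of the $N-n$ terms of the sum, the deleted variable appears only in $g$. By the definition of $k_N$ and Lemma 3,
$$k_N(X)\le\frac{NZ_{N-1}}{Z_N}\Big(Mk_{N-1}(X\setminus x_1)+\delta k_{N-1}(X)\Big)\le zM\,k_{N-1}(X\setminus x_1)+\tfrac12k_{N-1}(X).\tag{5}$$
Put $\xi=2zM$. Induction on $N$, starting from $N=0$ and keeping $\Lambda$ fixed, gives $k_N(X)\le\xi^n$ for all $n\ge0$.

**The other two bounds.** Split $X$ into disjoint sets $X'$ and $X''$ with $\#X'=m$, and put $h(y)=(e^{-W(y,X')}-1)^+$. Since $e^t-1\le te^t$, we have $\int h\le J_m:=me^{m\kappa}\int\phi^-$. Moreover,
$$e^{-U(X\cup Y)}\le e^{U(X'')-U(X)}\,e^{-U(X''\cup Y)}\prod_{y\in Y}(1+h(y)).$$
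Expanding the product and integrating over $Y$ gives
$$k_N(X)\le e^{U(X'')-U(X)}\frac{N!\,Z_{N-m}}{(N-m)!\,Z_N}\sum_{j=0}^{N-n}\frac1{j!}\int_{\Lambda^j}k_{N-m}(X''\cup Y')\prod_{y\in Y'}h(y)\,dY'.$$
The fraction before the sum is at most $z^m\le\xi^m$, by Lemma 3. The first bound therefore yields
$$k_N(X)\le\xi^ne^{\xi J_m}\,e^{U(X'')-U(X)}.$$
The choice $X'=X$ gives the third bound. For the second, note that $\sum_{x\in X}W(x,X\setminus x)=2U(X)$. So some $x\in X$ has $W(x,X\setminus x)\ge\frac2nU(X)$. Take $X'=\{x\}$ and $\zeta=\xi e^{\xi J_1}$. ∎

## 3. Tightness: proof of Theorem 2(a)

The Lyons–Zheng decomposition ([LZ]; [FOT, Theorem 5.7.1]) holds for conservative symmetric diffusions in general. Here it says that for a symmetric Lipschitz function $u$ on $(\mathbb R^d)^N$, $P_N$-almost surely,
$$u(\gamma_r)-u(\gamma_0)=\tfrac12\mathsf M_r+\tfrac12\big(\hat{\mathsf M}_{t-r}-\hat{\mathsf M}_t\big),\qquad 0\le r\le t.$$
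The process $\mathsf M$ is a continuous martingale starting at $0$, with bracket $2\int_0^r|\nabla u|^2(\gamma_\tau)\,d\tau$. The process $\hat{\mathsf M}$ is the same functional of the path reversed at time $t$, and it has the same law. The Burkholder–Davis–Gundy inequality, Cauchy–Schwarz and stationarity give a universal constant $c$ such that
$$E_N\sup_{r\le t}|u(\gamma_{s+r})-u(\gamma_s)|^4\le c\,t^2\int|\nabla u|^4d\mu_N.\tag{6}$$

**Step 1: allowing multiple points.** Let $\ddot\Gamma\supset\Gamma$ be the space of integer-valued Radon measures, with the vague topology. Choose a countable family $(f_j)\subset C_c^\infty$ that contains, for each integer $R$, a uniformly dense subset of $C_c(B_R)$ and a nonnegative function equal to $1$ on $B_R$. Then $\gamma\mapsto(\langle f_j,\gamma\rangle)_j$ identifies $\ddot\Gamma$ with a closed subset of $\mathbb R^{\mathbb N}$. So it suffices, for tightness on $C([0,\infty),\ddot\Gamma)$, to show that each real process $\langle f_j,\gamma_t\rangle$ is tight.

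For $u=\langle f_j,\cdot\rangle$ we have $|\nabla u|^4=\langle|\nabla f_j|^2,\gamma\rangle^2$. By Theorem 1, the $\mu_N$-means of this function and of $|u|$ are bounded in $N$. Now (6) and Kolmogorov's criterion give the required tightness.

**Step 2: excluding collisions.** Let $\chi_R$ be a $1$-Lipschitz function with $1_{B_R}\le\chi_R\le1_{B_{R+1}}$. For $0<\varepsilon\le1$ and $\gamma=\sum_i\delta_{x_i}\in\ddot\Gamma$, put
$$u_{R,\varepsilon}(\gamma)=\max_{i\ne j}\ \chi_R(x_i)\big(1-|x_i-x_j|/\varepsilon\big)^+,$$
with $\max\emptyset=0$. This is a continuous function from $\ddot\Gamma$ to $[0,1]$. It equals $1$ if $\gamma$ has a multiple point in $B_R$. On $(\mathbb R^d)^N$ it is $3/\varepsilon$-Lipschitz, being a maximum of such functions, and its gradient vanishes almost everywhere on its zero set.

By Theorem 1 and (H1), for small $\varepsilon$,
$$\mu_N(u_{R,\varepsilon}>0)\le C_2|B_{R+1}|\int_{B_\varepsilon}e^{-\phi}\le C_2|B_{R+1}|\,e^{-\varepsilon^{-d}}.$$
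Hence (6) gives
$$\sup_NE_N\sup_{t\le R}u_{R,\varepsilon}(\gamma_t)^4\le C(R)\,\varepsilon^{-4}e^{-\varepsilon^{-d}}\longrightarrow0\qquad(\varepsilon\to0).$$

Let $\eta>0$. By Step 1, there is a compact set $A_0\subset C([0,\infty),\ddot\Gamma)$ with $P_N(A_0)\ge1-\eta$ for all $N$. For each integer $R\ge1$, choose $\varepsilon_R$ so that the closed set
$$A_R=\Big\{\sup_{t\le R}u_{R,\varepsilon_R}(\gamma_t)\le\tfrac12\Big\}$$
has $P_N(A_R)\ge1-2^{-R}\eta$ for all $N$. Then $\bigcap_{R\ge0}A_R$ is compact, lies in $C([0,\infty),\Gamma)$, and has probability at least $1-2\eta$ under every $P_N$. ∎

## 4. One approximation lemma

Let $\mathcal M$ consist of the measures $\mu_N$ and their weak limit points. For $\nu\in\mathcal M$ and Borel $f\ge0$,
$$\int\sum_{\substack{x_1,\dots,x_n\in\gamma\\ \text{distinct}}}f(x_1,\dots,x_n)\,d\nu\le\int f\,\min(\xi^n,C_ne^{-U})\,dx_1\cdots dx_n.\tag{7}$$
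For $\mu_N$ this is Theorem 1. For $0\le f\in C_c$ the sum is a nonnegative continuous function of $\gamma$, so the inequality passes to weak limits. It is then an inequality between Radon measures, and so holds for all Borel $f\geq 0$.

Put $\|A\|_*=\sup_{\nu\in\mathcal M}\|A\|_\nu$. Let $\mathcal C$ be the class of Borel functions on $\Gamma$ that are $\|\cdot\|_*$-limits of bounded continuous functions. It is a vector space, closed under $\|\cdot\|_*$-limits and under multiplication by bounded continuous functions.

If $A\in\mathcal C$, then $\|A\|_*<\infty$, and along any subsequence with $\mu_N\to\mu$,
$$\int A\,d\mu_N\to\int A\,d\mu,\qquad\|A\|_{\mu_N}\to\|A\|_\mu.\tag{8}$$
If $P_N\to P$, then $P$ is stationary and its marginal is $\mu=\lim\mu_N$. For bounded continuous $\Psi$ on path space we then have
$$E_N[\Psi A(\gamma_t)]\to E_P[\Psi A(\gamma_t)].\tag{9}$$
Indeed, (8) and (9) hold for bounded continuous $A$. Replacing $A$ by $A'$ changes each term by at most a constant times $\|A-A'\|_*$, uniformly in $N$.

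**Lemma 5.** *The class $\mathcal C$ contains:*

1. *every Borel function of $\gamma\cap B_R$ that is bounded by a polynomial in $\#(\gamma\cap B_R)$;*
2. *$\operatorname{div}V$, for every cylinder field $V$;*
3. *$\Pi_\Delta F$, for every cylinder function $F$.*

*Proof.* **1.** Let $\pi$ be the finite measure $\sum_{n\ge0}\frac{\xi^n}{n!}dx_1\cdots dx_n$ on finite subsets of $B_R$. If $A$ depends only on $\gamma\cap B_R$, then $A(\gamma)^2\le\sum_{X\subset\gamma\cap B_R}A(X)^2$. So (7) gives $\|A\|_*\le\|A\|_\pi$, which is finite under the growth assumption.

Cylinder functions whose $f_i$ are supported in $B_R$ are dense in $L^2(\pi)$, because they form an algebra of bounded functions that contains the constants and generates the σ-field. Apply the inequality just proved to the difference between $A$ and such a function.

**2.** By part 1, we need only treat
$$S_b(\gamma)=\sum_{x\ne y\in\gamma}v(x)\cdot b(x-y)\qquad\text{for } b=\nabla\phi .$$
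For a general vector function $b$, let $|b|_p$ be its norm in $L^p(e^{-\phi}dx)$, and put
$$q(x,y)=|v(x)||b(x-y)|+|v(y)||b(y-x)|,\qquad m(x)=\int q(x,y)e^{-\phi(x-y)}dy.$$
Young's inequality gives $\|m\|_{L^p}\le2\|v\|_{L^p}|b|_1$.

Expand the square of $\sum_{\{x,y\}\subset\gamma}q(x,y)$ according to whether the two pairs share two points, one point or none. Apply (7) with $n=2,3,4$. In $e^{-U}$, keep the factors belonging to these pairs and bound each other factor by $e^\kappa$. This gives
$$\Big\|\sum_{\{x,y\}\subset\gamma}q(x,y)\Big\|_*^2\le C\Big(\iint q^2e^{-\phi(x-y)}dx\,dy+\|m\|_{L^2}^2+\|m\|_{L^1}^2\Big)\le C_v^2\,(|b|_1+|b|_2)^2.$$
When the right side is finite, $S_b$ therefore converges absolutely almost surely under each $\nu\in\mathcal M$, and $\|S_b\|_*\le C_v(|b|_1+|b|_2)$.

By (H2), $\nabla\phi$ is a limit in $|\cdot|_1+|\cdot|_2$ of bounded functions $b_j$ with bounded support. Each $S_{b_j}$ lies in $\mathcal C$ by part 1. Hence so does $S_{\nabla\phi}$.

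**3.** By (7), $\sum_{x\in\gamma}(1+|x|)^{-\lambda}<\infty$ almost surely under each $\nu\in\mathcal M$. Take $R$ large, so that in particular $\Delta\subset B_{R/2}$ and $F$ depends only on $\gamma\cap B_R$. By (H1), removing the points outside $B_R$ changes the exponent in (1) by at most
$$\delta_R(\gamma)=C\,\#(\gamma\cap\Delta)\sum_{x\in\gamma\setminus B_R}|x|^{-\lambda},$$
uniformly in $Y$. The normalized density thus changes by a factor of at least $e^{-2\delta_R}$, and so by at most $\min(2,4\delta_R)$ in $L^1$. Therefore
$$|\Pi_\Delta F(\gamma)-\Pi_\Delta F(\gamma\cap B_R)|^2\le8\|F\|_\infty^2\,\delta_R(\gamma).$$
By (7), $\sup_{\nu\in\mathcal M}\int\delta_R\,d\nu=O(R^{d-\lambda})$, which tends to $0$. The function $\Pi_\Delta F(\gamma\cap B_R)$ lies in $\mathcal C$ by part 1. Hence so does $\Pi_\Delta F$. ∎

## 5. Identification of the limits

We first record the finite-volume integration by parts formula. For a fixed cylinder field $V$ and all large $N$,
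$$(\nabla h,V)_{\mu_N}=-(h,\operatorname{div}V)_{\mu_N}\qquad\text{for all }h\in D(\mathcal E_N).\tag{10}$$

To check this, let $V=Fv$, with the support of $v$ in the interior of $\Lambda_N$. First let $h$ be continuous and weakly differentiable with finite energy. The function $e^{-\phi}$ is continuous, is $C^1$ off the origin, and has an integrable gradient. So $hFe^{-U}v(x_i)$ is absolutely continuous with compact support on almost every line in a coordinate direction of $x_i$. Its divergence in $x_i$ is integrable on $(\Lambda_N)^N$, and hence has integral zero. Summing over $i$ gives (10) for such $h$. Since $\operatorname{div}V\in L^2(\mu_N)$, the formula extends to the closure.

All limits below are taken along the relevant subsequence.

### Proof of Theorem 2(b)

Let $F$ be a cylinder function. Once $\Delta\subset\Lambda_N$, Fubini's theorem gives $\int\Pi_\Delta F\,d\mu_N=\int F\,d\mu_N$. By Lemma 5 and (8), the same identity holds for $\mu$. Cylinder functions determine measures, so $\mu\Pi_\Delta=\mu$.

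Next take $h=F$ in (10). Both integrands lie in $\mathcal C$ by Lemma 5, so (8) gives (2). Lemma 5 also gives $\operatorname{div}V\in L^2(\mu)$. ∎

### Proof of Theorem 2(c)

Take $V=\nabla F$ in (10). It shows that, for large $N$, the function $F$ lies in the domain of the generator of the $N$-particle process, and that this generator maps $F$ to $LF$. So for $s\le t$ and bounded continuous $\mathcal F_s$-measurable $\Psi$,
$$E_N\big[\Psi\,(F(\gamma_t)-F(\gamma_s))\big]=\int_s^tE_N[\Psi\,LF(\gamma_r)]\,dr.$$
By Lemma 5 and (9), the integrand on the right converges for each $r$. It is bounded by $\|\Psi\|_\infty\|LF\|_*$. Hence the identity holds for $P$, and this is the martingale property. Stationarity was noted in Section 4. ∎

### Proof of Theorem 2(d)

Fix $\alpha>0$ and a bounded continuous function $f$ on $\Gamma$. For $\nu=\mu_N$ or $\nu=\mu$, let $u_\nu$ be the $\alpha$-resolvent of $\mathcal E_N$ or of $\mathcal E_\mu^{\max}$, respectively, applied to $f$. Thus
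$$\alpha(u_\nu,h)_\nu+(\nabla u_\nu,\nabla h)_\nu=(f,h)_\nu\tag{11}$$
for all $h$ in the form domain.

**An error bound.** Let $G$ be a cylinder function and $V$ a cylinder field, and put $h=u_\nu-G$. We have $(h,\operatorname{div}V)_\nu+(\nabla h,V)_\nu=0$. For $\nu=\mu$ this is the definition of $\mathcal W$, and for $\nu=\mu_N$ with $N$ large it is (10). Together with (11) it gives
$$\alpha\|h\|_\nu^2+\|\nabla h\|_\nu^2=(f-\alpha G+\operatorname{div}V,\,h)_\nu+(V-\nabla G,\,\nabla h)_\nu.$$
By Cauchy–Schwarz,
$$\alpha\|u_\nu-G\|_\nu^2\le\alpha^{-1}\|f-\alpha G+\operatorname{div}V\|_\nu^2+\|\nabla G-V\|_\nu^2.\tag{12}$$

**The bound can be made small.** We claim that the pairs $(\alpha G-\operatorname{div}V,\ \nabla G-V)$ are dense in the direct sum of $L^2(\mu)$ and the space of square-integrable fields. Suppose $(h,H)$ is orthogonal to all of them. Taking $G=0$ shows that $h\in\mathcal W$ and $H=\nabla h$. Taking $V=0$ then gives
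$$\alpha(h,G)_\mu+(\nabla h,\nabla G)_\mu=0\qquad\text{for all cylinder functions }G.$$
Since $\mathcal E_\mu^{\min}=\mathcal E_\mu^{\max}$, cylinder functions are dense in $\mathcal W$. So $h=0$ and $H=0$, which proves the claim.

Let $\varepsilon>0$. By approximating $(f,0)$, we can choose $G$ and $V$ so that the right side of (12) is less than $\alpha\varepsilon^2$ for $\nu=\mu$. By Lemma 5 and (8), the same holds for $\nu=\mu_N$ when $N$ is large. Therefore
$$\|u_\mu-G\|_\mu\le\varepsilon,\qquad\|u_{\mu_N}-G\|_{\mu_N}\le\varepsilon\quad\text{for large }N.\tag{13}$$

**The Markov property.** Let $\Psi$ be bounded, continuous and $\mathcal F_s$-measurable. The Markov property of $P_N$ gives
$$\int_0^\infty e^{-\alpha t}E_N[\Psi f(\gamma_{s+t})]\,dt=E_N[\Psi\,u_{\mu_N}(\gamma_s)].$$
Replace $u_{\mu_N}$ by $G$, let $N\to\infty$, and then replace $G$ by $u_\mu$. By (13) and stationarity, the total error is at most $2\varepsilon\|\Psi\|_\infty$. As $\varepsilon$ is arbitrary,
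$$\int_0^\infty e^{-\alpha t}E_P[\Psi f(\gamma_{s+t})]\,dt=E_P[\Psi\,u_\mu(\gamma_s)]=\int_0^\infty e^{-\alpha t}E_P[\Psi\,T_tf(\gamma_s)]\,dt.$$
This holds for all $\alpha>0$, and the expectations in both integrals are bounded and continuous in $t$. Uniqueness of Laplace transforms gives
$$E_P[f(\gamma_{s+t})\mid\mathcal F_s]=T_tf(\gamma_s).$$
By density, this extends to all $f\in L^2(\mu)$. So $P$ is Markov with semigroup $(T_t)$, and its finite-dimensional distributions are determined by $\mu$. ∎
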